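# An Effective Translation of Branching VASS into Plain VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching vector addition systems with states (BVASS) extend VASS with rules that add two configurations, so that runs are trees. Bizière, Leroux and Sutre recently proved that BVASS reachability is decidable. They also proved that every BVASS reachability set is a section of some VASS, by a well-quasi-order argument that does not produce this VASS.

We show that the VASS can be computed. From any BVASS we compute a number $S$ such that every reachable configuration has a run of Strahler number at most $S$, and a plain VASS that describes the reachability set exactly. Every problem that is decidable for VASS sections, such as semilinearity, is therefore decidable for BVASS. The only decidability result used in the construction is reachability for plain VASS, so we also obtain a new proof that BVASS reachability is decidable.

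## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to nonnegative counters. Mayr and Kosaraju proved that its reachability problem is decidable [12, 15]. Finer questions were settled later. For instance, one can decide whether a reachability set is semilinear [7, 9], and whether two reachability sets can be separated by modular constraints [4]. The natural setting for these results is the class of *VASS sections*, obtained from reachability sets by fixing some counters and discarding them.

Branching VASS (BVASS) also have rules that combine two configurations by adding their counters. They arise from multiplicative exponential linear logic [5] and from equational tree automata [17]. Their reachability problem stayed open for more than twenty years.

Two recent lines of work, both due to Bizière, Leroux and Sutre, changed this situation. The first follows Leroux's method of semilinear inductive invariants [13]. With BVASS in view, they gave a construction of such invariants that does not reverse runs [1], and they then proved that BVASS reachability is decidable [2]. An invariant refutes one reachability query, but it does not describe the reachability set.

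The second line is structural. In [3] they show that every BVASS reaches all its configurations by runs of bounded Strahler number, and that its reachability set is a VASS section. Both statements rest on the finiteness of the set of minimal runs for a well-quasi-order, and neither comes with an algorithm. One can compute better and better VASS under-approximations. As observed in [3], there is no direct way to recognize the last one, because equality of VASS reachability sets is undecidable [8]. To our knowledge, it has remained open whether the translation is effective.

**Our contributions**

(i) We compute, from any BVASS, a bound on the Strahler number needed to reach all its configurations, and a VASS whose section is exactly its reachability set (Theorem 3.4). Algorithms for VASS sections thus apply to BVASS unchanged.

(ii) The construction calls only the reachability algorithm for plain VASS. This gives a proof of decidability for BVASS that is independent of [2].

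(iii) We prove an effective substitute for amalgamation, the absorption lemma (Lemma 4.2). Its proof uses large runs that are stopped halfway as a reserve of counter values, so that other runs can be edited. The same idea, applied to trees, bounds the Strahler number.

Several ingredients are borrowed. Moving the surplus of a subtree to an earlier position comes from [3]. The refinement in Lemma 4.1 is a variant of Kosaraju's decomposition [12]. Lemma 3.2 is Rackoff's argument [16], in the form used by Leroux and Schmitz [14]. Cutting contexts out of a tree and reinserting them elsewhere is the classical proof method for Parikh's theorem, where it also bounds the Strahler number [6].

## 2 Example

The following examples show the two ideas behind the proofs.

**Example 2.1.** The set $\mathbf X=\{(a,y)\mid 1\le y\le 2^a\}$ is a VASS section [10]. Let $\mathbf b=(0,1)$. Since $2^a+2^{a'}-1\le 2^{a+a'}$, we have $\mathbf x+\mathbf x'-\mathbf b\in\mathbf X$ for all $\mathbf x,\mathbf x'\in\mathbf X$. Suppose that a branch of a BVASS run receives many elements of $\mathbf X$ from side subtrees. The lowest subtree can deliver the surplus of all the others, which then deliver only $\mathbf b$. Such a run can be simulated by a plain VASS. For a general section, the difficulty is to compute vectors that play the role of $\mathbf b$.

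**Example 2.2.** Take two states $p,q$ joined in both directions by transitions of effect zero, with a loop $(-1,1)$ on $p$ and a loop $(1,-1)$ on $q$. Consider a run that goes back and forth between $p(K,0)$ and $q(0,K)$. Deleting a single occurrence of a loop can make a counter negative. Now let this run share its counters with two other runs, stopped at $p(K,0)$ and at $q(0,K)$. They hold a reserve of $(K,K)$, and any $K$ occurrences can be deleted while they wait. Building this reserve costs only the few transitions needed to pass from one run to another, however large $K$ is.

## 3 Preliminaries

Vectors are written in bold face and are compared componentwise. The *norm* of a vector is the largest absolute value of its entries. We write "$\mathbf x\ge N$ on $J$" if $\mathbf x(i)\ge N$ for all $i\in J$. Finite multisets over a well-ordered set are compared by the multiset order, which is well-founded.

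### 3.1 VASS and Sections

A *VASS* of dimension $e$ is a finite directed multigraph whose edges, called *transitions*, have *effects* in $\mathbb Z^e$. A *configuration* $q(\mathbf x)$ consists of a vertex $q$, called a *state*, and a vector $\mathbf x\in\mathbb N^e$. A path starting in $q$ is *valid on* a set $J$ of counters from $q(\mathbf x)$ if these counters stay nonnegative when its effects are added successively to $\mathbf x$. A path that is valid on all counters defines a *run*.

A *section* is a set of the form $\{\mathbf x\in\mathbb N^d\mid \text{there is a run from } p(\mathbf 0) \text{ to } q(\mathbf x,\mathbf 0)\}$. It is given by the VASS and the two states. We use the following classical facts (see [4] for sections).

**Theorem 3.1** ([12, 15]). *Emptiness of sections is decidable. The reachability relation between two states of a VASS is effectively a section. Sections are effectively closed under finite union, Cartesian product, projection, and intersection with semilinear sets.*

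A VASS *stores* a set $R$ of counters if every state $q$ carries a vector $\mathbf r_q\in\mathbb N^R$ and every transition from $p$ to $q$ has effect $\mathbf r_q-\mathbf r_p$ on $R$. In that case every path is valid on $R$ from every $q(\mathbf x)$ with $\mathbf x|_R=\mathbf r_q$.

**Lemma 3.2.** *From $e,g,W,N$ one can compute a number $H$ with the following property. Consider a VASS of dimension $e$ with at most $g$ states, in which no transition decreases a counter by more than $W$. Suppose that a path from $p(\mathbf x)$ is valid on $J$, and that each counter of $J$ is at least $H$ at some moment along it. Then some path of length at most $H$ from $p(\mathbf x)$ is valid on $J$ and ends with a value $\ge N$ on $J$.*

*Proof.* We construct a number $H_k$ that works whenever $|J|\le k$. Let $H_0=0$. For $k\geq1$, let $M=N+(W+1)H_{k-1}+1$ and $H_k=gM^k+H_{k-1}+M$.

Assume $J\neq\emptyset$, and consider the first moment at which a counter of $J$ is at least $M$. After removing repetitions, the same state and the same values on $J$ are reached in at most $gM^k$ steps. Let $J'\subsetneq J$ be the set of counters below $M$ at that moment. Each of them reaches $H_k\geq H_{k-1}$ later. By induction, there is a continuation of length at most $H_{k-1}$ that is valid on $J'$ and ends $\ge N$ on $J'$. Along it, the other counters of $J$ stay at least $M-WH_{k-1}\ge N$. ∎

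### 3.2 Branching VASS

A *BVASS* of dimension $d$ has finitely many states and finitely many *rules* $(p_1\cdots p_h,\mathbf a,q)$ with $h\le2$ and $\mathbf a\in\mathbb Z^d$. Larger arities reduce to this case with intermediate states. A *run* is a finite tree labelled by configurations in which every node follows a rule: for the rule above, its children are labelled $p_1(\mathbf x_1),\dots,p_h(\mathbf x_h)$ and the node is labelled $q(\mathbf a+\sum_j\mathbf x_j)$.

The vector at a node $v$ is its *value* $\mathbf c(v)\in\mathbb N^d$. The value of a run is that of its root. We write $\operatorname{Reach}(q)$ for the set of values of runs whose root has state $q$. A *subtree* consists of a node and all its descendants.

The *Strahler number* $\operatorname{sn}$ of a leaf is $0$, and that of a unary node is that of its child. If the children of a binary node have Strahler numbers $s_1$ and $s_2$, the node has Strahler number $\max(s_1,s_2)$ when $s_1\ne s_2$, and $s_1+1$ otherwise. The following facts are immediate.

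- **(S1)** The Strahler number of a node is monotone in those of its children.
- **(S2)** A tree has Strahler number at most $s$ if and only if it has a branch all of whose side subtrees have Strahler number less than $s$.
- **(S3)** A tree of Strahler number at least $s+k$ contains $2^k$ disjoint subtrees of Strahler number exactly $s$.

Let $\operatorname{Reach}_s(q)$ be the part of $\operatorname{Reach}(q)$ obtained by runs of Strahler number at most $s$. A run is *reduced* if each of its subtrees has the least Strahler number among all runs with the same root configuration.

**Lemma 3.3.** *Every reachable configuration is the root of a reduced run.*

*Proof.* Assign to each reachable configuration the lexicographically least pair (Strahler number, size) of a run for it, and use induction on this pair. In a run realizing the pair, the children of the root have configurations with smaller pairs. Replace their subtrees by reduced runs. By (S1), the Strahler number of the root is still minimal. ∎

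### 3.3 Main Theorem

**Theorem 3.4.** *Given a BVASS, one can compute a number $S$ such that $\operatorname{Reach}(q)=\operatorname{Reach}_S(q)$ for every state $q$. One can also compute, for every $q$, a VASS section equal to $\operatorname{Reach}(q)$.*

**Corollary 3.5.**

1. *BVASS reachability is decidable.*
2. *It is decidable whether $\operatorname{Reach}(q)$ is semilinear, and whether two such sets are separable by a modular set, or by a unary set, in the sense of [4].*
3. *The vectors that count the uses of each rule in the runs with a given root configuration effectively form a VASS section.*

*Proof.* The problems in the first two items are decidable for sections, by Theorem 3.1 and by [7, 4]. For the third, give each rule a fresh counter that it increments, and apply Theorems 3.4 and 3.1. ∎

The first item was first proved in [2]. The rest of the paper proves Theorem 3.4.

## 4 Absorption in VASS Sections

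In this section we show that sufficiently large elements of a section can be merged, leaving prescribed small elements behind. We deduce that the sets $\operatorname{Reach}_s(q)$ are effectively sections.

### 4.1 Chains

A *component* of dimension $e$ consists of:

- a strongly connected VASS $G$ that stores a set $R$ of counters;
- an entry state $p$ and an exit state $q$;
- an entry constraint and an exit constraint in $(\mathbb N\cup\{\omega\})^e$, equal on $R$ to $\mathbf r_p$ and $\mathbf r_q$ respectively.

A run of the component is a run of $G$ from $p$ to $q$ whose first and last values agree with the finite entries of these constraints.

A *chain* is a sequence $\xi=C_0\,\mathbf a_1\,C_1\cdots\mathbf a_r\,C_r$ of components and vectors of $\mathbb Z^e$. A run of $\xi$ consists of a run of each component, where the run of $C_j$ starts with the last value of the run of $C_{j-1}$ plus $\mathbf a_j$. Its *output* consists of the first $d$ coordinates of its final value.

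The set $\mathbf X_\xi$ of outputs is effectively a section, by Theorem 3.1. Conversely, splitting paths along strongly connected components writes every section effectively as a finite union of sets $\mathbf X_\xi$.

Let $K\ge1$. A run of $\xi$ is *$K$-deep* if the following conditions hold in every component.

- **(D1)** The first and last values are at least $K$ wherever the corresponding constraint is $\omega$.
- **(D2)** The path is a concatenation of $K$ *rounds*, each using every transition of $G$.
- **(D3)** Each counter outside $R$ is at least $K$ at some moment.

The output of such a run is called *$K$-deep in $\xi$*. A $K$-deep run is $K'$-deep for $1\le K'\le K$.

The *rank* of a component is the triple formed by $e-|R|$, the number of transitions, and the number of entries $\omega$ in its constraints. Triples are ordered lexicographically. The rank of a chain is the multiset of the ranks of its components.

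**Lemma 4.1.** *From $\xi$ and $K$ one can compute finitely many chains $\xi'$ of smaller rank such that the sets $\mathbf X_{\xi'}$ are included in $\mathbf X_\xi$ and cover all its elements that are not $K$-deep.*

*Proof.* Take a run that is not $K$-deep and a component where a condition fails.

If (D1) fails, replace the relevant $\omega$ by the actual value, which is less than $K$.

If (D2) fails, repeatedly cut off the shortest prefix that uses all transitions. This splits the path into at most $K$ factors, separated by single transitions, such that each factor misses some transition. Each factor thus lies in a VASS with fewer transitions.

If (D3) fails for counter $i$, the path lies in the product of $G$ with $\{0,\dots,K-1\}$, which stores $R\cup\{i\}$.

In the last two cases, split the paths further along strongly connected components. Keep the old constraints at the two ends, put $\omega$ at the new borders, and fill in the stored values. In every case one component is replaced by components of smaller rank, and there are finitely many possible outcomes. Every run of a new chain is a run of $\xi$ with the same output. ∎

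### 4.2 The Absorption Lemma

**Lemma 4.2.** *From a chain $\xi$ of dimension $e$ and a number $n$ one can compute $K$ with the following property. Let $e+2\le k\le n$, let $\mathbf x_1,\dots,\mathbf x_k$ be $K$-deep in $\xi$, and let $\mathbf b_1,\dots,\mathbf b_k\in\mathbf X_\xi$ have norm at most $n$. Then $\mathbf b_j\le\mathbf x_j$ for all $j$, and*
$$\mathbf b_1+\sum_{j=1}^k(\mathbf x_j-\mathbf b_j)\in\mathbf X_\xi .$$

*Proof.* Compute one run for each element of $\mathbf X_\xi$ of norm at most $n$. Let $M$ bound the lengths and counter values of these runs. Let $g$ bound the number of states of each component, and let $W\ge1$ bound the norms of the effects. Put $N=nM+4ngW$, and let $H$ be given by Lemma 3.2. Define
$$L=2H+4ng+nM,\qquad K=nM+2WL+1 .$$

Let $\rho_j$ be a $K$-deep run with output $\mathbf x_j$, and let $\hat\rho_j$ be the computed run with output $\mathbf b_j$. At every entry and exit of a component, the two runs agree on the constrained coordinates. By (D1), $\rho_j$ is larger on the others. In particular $\mathbf b_j\le\mathbf x_j$.

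Fix a component, with entry $p$, exit $q$, and set $J$ of counters that are not stored. Let $\rho_j$ traverse it by a path $\pi_j$ from $p(\mathbf i_j)$ to $q(\mathbf o_j)$. Define $\hat\pi_j,\hat{\mathbf i}_j,\hat{\mathbf o}_j$ likewise. We construct a run from $p(\mathbf i)$ to $q(\mathbf o)$, where
$$\mathbf i=\mathbf i_1+\sum_{j\ge2}(\mathbf i_j-\hat{\mathbf i}_j)\ \ge\ \mathbf i_1,\qquad \mathbf o=\mathbf o_1+\sum_{j\ge2}(\mathbf o_j-\hat{\mathbf o}_j)\ \ge\ \mathbf o_1 .$$
These vectors satisfy the constraints, and they fit together across consecutive components. The runs so constructed therefore form a run of $\xi$ with the required output. Only validity on $J$ has to be checked.

*A provisional path.* Apply Lemma 3.2 to $\pi_1$, which satisfies (D3). We get a path $\alpha$ that is valid from $p(\mathbf i_1)$ and ends $\ge N$ on $J$. The same lemma in the reversed VASS gives a path $\alpha'$ that is valid when it ends in $q(\mathbf o_1)$, and then starts $\ge N$ on $J$. Both have length at most $H$.

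Assign distinct indices $j\ge3$ to the counters of $J$. For each of these indices, write $\pi_j=\pi'_j\pi''_j$, cutting at a moment when the assigned counter is at least $K$ in $\rho_j$. Cut the other paths with $j\ge 3$ anywhere. Consider the list
$$\alpha,\quad \pi'_3,\dots,\pi'_k,\quad \pi_1,\ \pi_2,\quad \pi''_3,\dots,\pi''_k,\quad \alpha' .$$
Join consecutive members by *connectors*, which are paths of length at most $2g$ passing through $p$. Their total length is at most $4ng$. The result is a path from $p$ to $q$.

*Correcting the effect.* Take the multiset of transitions of $\alpha$, $\alpha'$, the connectors, and $\hat\pi_2,\dots,\hat\pi_k$. The provisional path and all the paths $\pi_j,\hat\pi_j$ lead from $p$ to $q$. Hence this multiset enters and leaves each state equally often. All its constituent paths meet $p$, so it can be ordered into a cycle $\theta=\tau_1\cdots\tau_r$ on $p$, with $r\le L$.

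By (D2), $\theta$ is a subsequence of $\pi_2$. Write
$$\pi_2=\lambda_0\tau_1\lambda_1\cdots\tau_r\lambda_r .$$
Then $\lambda_0,\dots,\lambda_{r-1}$ are cycles and $\lambda_r$ leads from $p$ to $q$. In the provisional path, replace $\pi_2$ by $\lambda_r$, and insert $\lambda_0,\dots,\lambda_{r-1}$ in this order into successive rounds of $\pi_1$. This is possible because each round visits every state. We have removed exactly the transitions of $\theta$, so the new path has effect $\mathbf o-\mathbf i$.

*Validity.* The prefix $\alpha$ and the suffix $\alpha'$ are valid because $\mathbf i\ge\mathbf i_1$ and $\mathbf o\ge\mathbf o_1$. Between them, each $\pi_j$ is executed in its original order, except that the transitions $\tau_1,\dots,\tau_r$ are skipped. Let $\mathbf z_j\ge\mathbf 0$ be the value of $\rho_j$ at the position reached so far in $\pi_j$.

Before $\pi_1$ starts, the current value is the sum of $\mathbf i_1+\operatorname{effect}(\alpha)$, of $\sum_{j\ge2}(\mathbf z_j-\hat{\mathbf i}_j)$, and of the effects of the connector transitions used so far. On $J$ this is at least $N-nM-4ngW=0$. After $\lambda_r$ ends, the symmetric computation from $\mathbf o$ gives the same bound.

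In the remaining part, the paths $\pi_3,\dots,\pi_k$ are stopped at their cuts, so $\sum_j\mathbf z_j\ge K$ on $J$. The current value differs from $\sum_j\mathbf z_j$ by $\sum_{j\geq 2}\hat{\mathbf i}_j$ and by the effects of $\alpha$, of connector transitions, and of skipped transitions. It is therefore at least $K-nM-2WL>0$ on $J$. ∎

### 4.3 Runs of Bounded Strahler Number

**Proposition 4.3.** *Given a BVASS, a state $q$ and a number $s$, one can compute a section equal to $\operatorname{Reach}_s(q)$.*

*Proof.* We use induction on $s$, starting with $\operatorname{Reach}_{-1}(p)=\emptyset$. For every state $p$, write $\operatorname{Reach}_{s-1}(p)$ as a finite union of sets $\mathbf X_\xi$.

Treat each chain $\xi$, of dimension $e_\xi$, as follows. Discard it if $\mathbf X_\xi$ is empty. Otherwise find some $\mathbf b_\xi\in\mathbf X_\xi$, and take $K_\xi$ from Lemma 4.2 with $n$ at least $e_\xi+2$ and at least the norm of $\mathbf b_\xi$. Then treat recursively the chains that Lemma 4.1 gives for $\xi$ and $K_\xi$. Ranks decrease, so this terminates by König's lemma. Every element of $\operatorname{Reach}_{s-1}(p)$ is $K_\xi$-deep in one of the chains $\xi$ treated for $p$. Let $M$ bound the norms of all the vectors $\mathbf b_\xi$.

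Let $\mathbf x\in\operatorname{Reach}_s(q)$. Among the runs with root $q(\mathbf x)$ and a branch as in (S2), choose one with the fewest *large* side subtrees, meaning those whose value has norm greater than $M$.

Suppose that $k=e_\xi+2$ large side subtrees have the same root state $p$, and values $\mathbf x_1,\dots,\mathbf x_k$ that are $K_\xi$-deep in the same chain $\xi$ for $p$. By Lemma 4.2, we can replace the one farthest from the root by a run of value $\mathbf b_\xi+\sum_j(\mathbf x_j-\mathbf b_\xi)$, and the others by runs of value $\mathbf b_\xi$, all of Strahler number less than $s$. Since $\mathbf x_j\ge\mathbf b_\xi$, no value on the branch decreases, and the root is unchanged. This contradicts minimality. So there are at most $\sum_\xi(e_\xi+1)$ large side subtrees.

Between the large side subtrees, the branch is a run of a fixed computable VASS. Its transitions are the unary rules, and the binary rules with one child replaced by an element of some $\operatorname{Reach}_{s-1}(p)$ of norm at most $M$. Thus $\operatorname{Reach}_s(q)$ is obtained from the nullary rules by composing boundedly many reachability relations of this VASS with additions of elements of the sections $\operatorname{Reach}_{s-1}(p)$, as prescribed by the binary rules. It is effectively a section by Theorem 3.1. ∎

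## 5 Descriptions of Branching Runs

It remains to bound the Strahler number of reduced runs. We fix a BVASS of dimension $d$ and a bound $W\ge1$ on the norms of its rule vectors. This section introduces finite descriptions of runs, which are refined in the same spirit as chains.

### 5.1 Shapes

For a set $R$ of counters, the *colour* of a configuration $q(\mathbf x)$ is $(q,\mathbf x|_R)$. A *description* is a triple $D=(R,s,\Sigma)$, where $s\in\mathbb N$ and $\Sigma$ is a finite set of *shapes*. There are three kinds of shapes.

- A *plain* shape specifies a unary or binary rule, and colours for a node and its children that are consistent with the rule. All children are *live*.
- A *mixed* shape specifies the same data for a binary rule, but only one designated child is live. The other child is the *supply*.
- A *terminal* shape specifies only the colour of a node. There is no live child, and the node itself is the supply.

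A mixed or terminal shape also carries a chain $\xi$. If the supply has colour $(p,\mathbf r)$, we require
$$\mathbf X_\xi\subseteq\{\mathbf x\in\operatorname{Reach}_s(p)\mid \mathbf x|_R=\mathbf r\}. \tag{1}$$
By Proposition 4.3, the right-hand side of (1) is effectively a finite union of sets $\mathbf X_\xi$.

A *$D$-run* is a run in which some nodes, called *parsed*, are assigned shapes from $\Sigma$. The parsed nodes are the root and, recursively, the live children of parsed nodes. Rules and colours must be those specified by the shapes. Every supply must have Strahler number at most $s$ and a value in the corresponding set $\mathbf X_\xi$.

Every node of Strahler number greater than $s$ is parsed. The subtree at a parsed node is again a $D$-run.

The *local effect* of a parsed node is its value minus the values of its live children. It is the sum of the rule vector, unless the shape is terminal, and the value of the supply, unless the shape is plain. The value of a $D$-run is the sum of its local effects.

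The *full description* $\operatorname{Full}(R,s,M)$ contains all plain shapes whose colours have entries at most $M$. For each such colour, it also contains terminal shapes whose chains cover the right-hand side of (1). Every run can be parsed as a $\operatorname{Full}(\emptyset,0,0)$-run.

The *rank* of a shape is the pair formed by its number of live children and the rank of its chain, taken to be the empty multiset if there is no chain. The rank of $D$ is the pair formed by $d-|R|$ and the multiset of the ranks of its shapes. Pairs are ordered lexicographically, so ranks are well-founded.

### 5.2 Features

Let $J=\{1,\dots,d\}\setminus R$. The *features* of $D$ are the counters of $J$ and the shapes of $\Sigma$. Fix $K\geq 1$ and $t\ge s$. A node $v$ of a $D$-run *exhibits a feature above $t$* in the following cases.

- The feature is a counter $i$, and we have $\operatorname{sn}(v)>t$ and $\mathbf c(v)(i)\ge K$.
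- The feature is the shape of $v$, all live children of $v$ have Strahler number greater than $t$, and the value of its supply, if it has one, is $K$-deep.

**Lemma 5.1.** *From $D$, $K$, $t\ge s$ and a feature $f$ one can compute a description $D[K,t,f]$ of smaller rank with the following property. Every $D$-run of Strahler number greater than $t$ in which no node exhibits $f$ above $t$ can be parsed as a $D[K,t,f]$-run.*

*Proof.* Suppose that $f$ is a counter $i$. Let $M$ bound $K$ and all entries of colours in $\Sigma$. Nodes of Strahler number greater than $t$ have values at most $M$ on $R\cup\{i\}$. Their children have values at most $M+W$ there. So $\operatorname{Full}(R\cup\{i\},t,M+W)$ is suitable.

Suppose that $f$ is a shape. Replace $s$ by $t+1$, keep the other shapes, and parse again from the root. A node of shape $f$ falls into one of three cases.

- Its supply is not $K$-deep. Replace the chain by one of those given by Lemma 4.1.
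- It has two live children, one of which has Strahler number at most $t$. Make that child a supply.
- It has one live child, of Strahler number at most $t$. Then the node has Strahler number at most $t+1$. Make it terminal.

In the last two cases, use chains that cover the right-hand side of (1). Altogether $f$ is replaced by finitely many computable shapes of smaller rank. ∎

Given $K$ and numbers $s=t_0<t_1<\dots<t_n$, we call a $D$-run *rich* if, for every $j<n$ and every feature $f$, each subtree of Strahler number greater than $t_{j+1}$ contains a node that exhibits $f$ above $t_j$.

### 5.3 Kits

To rebuild a rich run we need a finite stock of small runs. Let $\Gamma$ be the set of colours of live children in the shapes of $\Sigma$, and let $e$ bound the dimensions of the chains in $\Sigma$.

A *kit* for $D$ contains a finite set of *fillers*. Each filler is a $D$-run, or a run that can serve as the supply of a given mixed shape. Let $\varphi\geq 1$ exceed the number of nodes of every filler, and put
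$$\ell=|\Gamma|\,(|\Gamma|+9d+28),\qquad N=W\varphi\ell .$$
A $D$-run is *ample* if its root colour is in $\Gamma$, its value is $\ge N$ on $J$, and it uses every shape at least $e+2$ times. Besides its fillers, a kit may contain one ample $D$-run $\Upsilon$.

The *order* of a $D$-run is its Strahler number after each supply has been contracted to a leaf. It is at most the Strahler number of the run. A kit is *$T$-complete* if the following conditions hold.

- **(K1)** For every mixed shape, each element of its set $\mathbf X_\xi$ is at least the value of some filler for that shape.
- **(K2)** The value of each $D$-run of order at most $T$ is at least that of some filler $D$-run with the same root colour.
- **(K3)** If some $D$-run of order at most $T$ is ample, then the kit contains a run $\Upsilon$.

**Lemma 5.2.** *It is decidable whether a kit is $T$-complete. Moreover, some kit is $T$-complete for all $T$.*

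*Proof.* Build a BVASS with a state for each colour in $\Sigma$ and a rule for each shape. Each such rule also increments a fresh counter that counts its shape. A supply is produced by a unary branch that simulates a VASS for the section $\mathbf X_\xi$.

The additional counters of these VASS are changed only inside those unary branches. Hence they vanish at the root exactly when they vanish at the end of each such branch. Proposition 4.3 now shows that, for each root colour, the values and shape counts of the $D$-runs of order at most $T$ effectively form a section. All three conditions are then decidable by Theorem 3.1.

For the second statement, Dickson's lemma gives finitely many fillers that realize all minimal values. They determine $N$. Add an ample run if there is one. ∎

## 6 A Computable Bound on the Strahler Number

We now prove Theorem 3.4. The main step is the following lemma, whose proof closes the section.

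**Lemma 6.1.** *From a description $D=(R,s,\Sigma)$ and a kit one can compute numbers $K$ and $n$ with the following property. Let $s=t_0<\dots<t_n$ and $T=t_n+d+3$. If the kit is $T$-complete, then no rich $D$-run of Strahler number $T$ is reduced.*

**Algorithm** $\mathtt{Bound}(D)$. Enumerate the kits for $D$, and do the following for each of them.

1. Compute $K$ and $n$ by Lemma 6.1, and set $t_0=s$.
2. For $j=0,\dots,n-1$, choose $t_{j+1}$ greater than $t_j$ and greater than $\mathtt{Bound}(D[K,t_j,f])$ for every feature $f$.
3. Set $T=t_n+d+3$. If the kit is $T$-complete, return $T$.

**Claim 6.2** (Termination). *The call $\mathtt{Bound}(D)$ terminates.*

*Proof.* We use induction on the rank of $D$. The recursive calls concern descriptions of smaller rank, so each kit is processed in finite time. By Lemma 5.2, the test in line 3 is effective and some kit passes it. ∎

**Claim 6.3** (Correctness). *Every reduced $D$-run has Strahler number less than $\mathtt{Bound}(D)$.*

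*Proof.* We use induction on the rank of $D$. Consider the iteration that returns $T$. If the claim fails, (S3) gives a reduced $D$-run of Strahler number exactly $T$.

Let $\tau$ be a subtree of it with Strahler number greater than $t_{j+1}$. Then $\tau$ is a reduced $D$-run. By induction, it cannot be parsed as a $D[K,t_j,f]$-run for any $f$. By Lemma 5.1, it exhibits every feature above $t_j$. So the run is rich, which contradicts Lemma 6.1. ∎

*Proof of Theorem 3.4.* Take $S=\mathtt{Bound}(\operatorname{Full}(\emptyset,0,0))$. Lemma 3.3 and Claim 6.3 give $\operatorname{Reach}(q)=\operatorname{Reach}_S(q)$. Proposition 4.3 gives the section. ∎

### Proof of Lemma 6.1

Let $H$ be given by Lemma 3.2 for the parameters $d,|\Gamma|,W\varphi,N$. Let $|\Upsilon|$ be the number of nodes of $\Upsilon$, or $0$ if it is absent. Put
$$m=|\Upsilon|+\varphi(\ell+H),\qquad n=(m+1)|\Gamma|+m+d+e+3 .$$
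Choose $K\ge\max(1,H,Wm)$ large enough for Lemma 4.2 to hold for every chain of $\Sigma$ with parameter $Wm$.

Assume that the kit is $T$-complete, and take a rich $D$-run of Strahler number $T$. Its lowest node of Strahler number $T$ has two subtrees $\sigma_1,\sigma_2$ of Strahler number $T-1$. Let $\mathbf c_1,\mathbf c_2$ be their values. The shape $f^*$ of this node is plain and binary. By (K2), there is a filler $\beta$ with the root colour of $\sigma_2$ and a value $\mathbf b\le\mathbf c_2$.

We construct a run $\sigma'$ of Strahler number at most $T-1$, with the root colour of $\sigma_1$ and the value $\mathbf c_1+\mathbf c_2-\mathbf b$. Since $\operatorname{sn}(\beta)\le m\le T-2$, replacing $\sigma_1,\sigma_2$ by $\sigma',\beta$ lowers the Strahler number of their parent and keeps its configuration. This will prove the lemma.

A *step* is a node with a plain or mixed shape in which one live child is left open, and the other child, if any, carries a fixed run. The step leads from the colour of the open child to the colour of the node. Its effect is the rule vector plus the value of the fixed run. Steps are thus transitions of a VASS on colours that stores $R$. Stacking a path of steps on a run of matching colour gives a run, provided that the path is valid on $J$.

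**Part 1: short paths of steps.** Let $\mathcal W$ be the VASS with states $\Gamma$ whose transitions are the steps whose fixed run, if any, is a filler. Let $v'$ be a live child of a parsed node $v$ of $\sigma_1$. By (K1) and (K2), $\mathcal W$ has a transition from the colour of $v'$ to that of $v$, with effect at most $\mathbf c(v)-\mathbf c(v')$.

By richness, every colour of $\Gamma$ occurs in $\sigma_1$ at a node of Strahler number greater than $t_1$, and every colour of $\Gamma$ occurs at a parsed node below that node. Hence $\mathcal W$ is strongly connected. The node colour $\gamma^*$ of $f^*$ belongs to $\Gamma$, because $f^*$ also occurs in $\sigma_1$. Fix a cycle $\Pi$ of $\mathcal W$ on $\gamma^*$ that visits every colour and has length at most $|\Gamma|^2$.

Starting at the root of $\sigma_1$, descend successively to nodes that exhibit the counters of $J$. We obtain a path on which each counter of $J$ is somewhere at least $K$. It ends at a node $w$ with $\operatorname{sn}(w)>t_{n-d}$. We use this path in both directions.

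Read downwards, it gives a run of the reverse of $\mathcal W$ from $\mathbf c_1$ whose values are at least those on the path. By Lemma 3.2, there is a path $\Theta$ of $\mathcal W$, of length at most $H$ and ending in the root colour of $\sigma_1$, such that
$$\Theta\text{ is valid from }\mathbf c_1-\operatorname{effect}(\Theta),\quad\text{and}\quad \mathbf c_1-\operatorname{effect}(\Theta)\ge N\text{ on }J. \tag{2}$$

Read upwards with its own side subtrees, it is a valid path of steps, none of which decreases a counter by more than $W$. By Lemma 3.2, some of these steps can be stacked on the subtree at $w$ to reach a value $\ge N$ on $J$. By (S3) and richness, that subtree uses every shape at least $e+2$ times. We have found an ample run of Strahler number at most $T$. By (K3), the kit contains $\Upsilon$.

**Part 2: the skeleton.** By (S3), we can choose two disjoint subtrees of $\sigma_1$ and $|J|$ disjoint subtrees of $\sigma_2$, each of Strahler number $T-d-2>t_n$. We select the following nodes.

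- In the subtree of $\sigma_2$ assigned to $i\in J$, choose a node $v_i$ that exhibits $i$ above $t_1$. In the subtree at $v_i$, choose a node that exhibits $f^*$ above $t_0$, and call it an *anchor*.
- In the first subtree of $\sigma_1$, descend through a sequence of live children whose colours run $m+1$ times through $\Gamma$. Strictly below them, choose as anchor a node that exhibits $f^*$ above $t_0$. Each descent uses richness once, and $n$ is large enough.
- In the second subtree of $\sigma_1$, choose as anchor a node $u$ that exhibits $f^*$ above $t_{n-1}$.
- The lowest nodes of Strahler number $T-1$ in $\sigma_1$ and in $\sigma_2$ are also anchors.

The *skeleton* consists of the anchors and their ancestors in $\sigma_1$ and $\sigma_2$. It contains all nodes of Strahler number $T-1$ in these two trees. Its nodes are parsed, and its leaves have plain binary shapes. A *junction* is a node with two children in the skeleton.

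Mark the leaves of the skeleton, the junctions, and the nodes $v_i$. There are at most $3d+7$ marked nodes. Divide the skeleton into *pieces*: the single marked nodes, and the maximal paths of unmarked nodes. The path just above the anchor of the second item is called the *host*. It visits all colours of $\Gamma$ in each of $m+1$ successive rounds.

Turn each piece into paths of steps, called *blocks*, as follows.

- A node with one child in the skeleton gives the step in which that child is open and the other subtree is kept. A piece made of such nodes gives one block, read upwards.
- A junction gives one step, with its first child open and a filler as its second child.
- A leaf of the skeleton gives two blocks of one step each. Both have its shape, and each keeps one of its two subtrees. The node of the first block is regarded as a new *copy*.

There are at most $7d+18$ blocks.

**Part 3: a provisional tree.** List the pieces so that descendants precede ancestors, in three stages.

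1. First come the pieces at or below the nodes $v_i$.
2. Then come all pieces of $\sigma_1$, beginning with $u$, the anchor below the host, and the host.
3. Last come the remaining pieces of $\sigma_2$.

On top of $\Upsilon$, stack $\Pi$, then the blocks in this order, then $\Theta$. Match the colours between consecutive items by *connectors*, which are paths of $\mathcal W$ of length at most $|\Gamma|$. For now we ignore the counters of $J$.

The resulting tree and $\beta$ together contain each parsed node of $\sigma_1$ and $\sigma_2$ exactly once, with its shape. We call their other parsed nodes *auxiliary*. These are the copies and the parsed nodes of $\Upsilon$, $\Pi$, $\Theta$, $\beta$, the connectors, and the fillers at junctions.

There are at most $m$ auxiliary nodes, and the norms of their local effects sum to at most $Wm$. Those outside $\Upsilon$ and $\Theta$ are called *light*. They come from at most
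$$|\Gamma|^2+(7d+20)|\Gamma|+2d+8\le\ell$$
steps, fillers and copies. So the norms of their local effects sum to at most $N$.

**Part 4: paying for the auxiliary nodes.** We remove from the subtree at $u$ one node of the same shape for each auxiliary node.

In a forest of parsed nodes, the number of nodes of colour $\gamma$, minus the number of live child positions of colour $\gamma$, equals the number of roots of colour $\gamma$. The provisional tree and $\beta$ have the same root colours as $\sigma_1$ and $\sigma_2$. So this difference is zero for the auxiliary nodes, for every $\gamma$. It remains zero if we leave out the nodes of the cycle $\Pi$.

Match the remaining auxiliary nodes bijectively with their live child positions, respecting colours. Every node now has exactly one parent, so every connected component has exactly one cycle. Cutting an edge of that cycle gives a tree of shapes with one hole, where the root and the hole have the same colour in $\Gamma$. Insert each of these trees into $\Pi$ at a position of that colour. Fill the hole of the result with one more node of shape $f^*$, whose children we ignore. We obtain a tree $\theta$ with root colour $\gamma^*$. Its nodes are the auxiliary nodes and this last node.

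Embed $\theta$ into the subtree at $u$, from the top down. Send the root to a node of that subtree that exhibits its shape. If $y$ is the child of $y'$ at some live position, send $y$ to a node that exhibits its shape in the subtree at the corresponding child of the image of $y'$. Each level uses richness once, and $\theta$ has at most $m+1$ levels. The supplies of all images are $K$-deep. Let $u^*$ be the image of the last node.

For each node $y$ of $\theta$, its image was chosen in the subtree at some node $v$ of the same colour. The steps leading from the image up to $v$ form a cycle, possibly empty, on a colour of $\Gamma$. We call it the *gap* of $y$. The subtree at $u$ consists of the gaps with their side subtrees, the images of the auxiliary nodes with their supplies, and $u^*$ with its two subtrees.

We make three changes to the provisional tree.

(a) In the two blocks of $u$, use the two subtrees of $u^*$ in place of those of $u$.

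(b) Insert the gaps into successive rounds of the host, at positions of the right colours, with descendants before ancestors.

(c) Consider each shape that has a chain. Let $\mathbf b_1,\dots,\mathbf b_k$ be the supply values of the auxiliary nodes of that shape, where $\mathbf b_1$ belongs to a node of $\Upsilon$. Let $\mathbf x_1,\dots,\mathbf x_k$ be the supply values of their images. Since $\Upsilon$ is ample, we have $e+2\le k\le m$. The $\mathbf b_j$ have norm at most $Wm$, so Lemma 4.2 applies. Using (1), replace the supply of value $\mathbf b_1$ in $\Upsilon$ by a run of Strahler number at most $s$ and of value $\mathbf b_1+\sum_j(\mathbf x_j-\mathbf b_j)$.

Let $\sigma'$ be the resulting tree. Let $\mathbf Z$ be the sum of all the differences $\mathbf x_j-\mathbf b_j$, over all shapes. These differences are nonnegative and vanish on $R$. So (c) turns $\Upsilon$ into a run with the same root colour, whose value is larger by $\mathbf Z$.

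**Part 5: the counters.** Enlarge the skeleton by the images and by the nodes along the gaps. For a node $v$ of the enlarged skeleton, let $\delta(v)$ be $\mathbf c(v)$ minus the values of its children in the enlarged skeleton.

We follow the steps of $\sigma'$ upwards from $\Upsilon$. A skeleton node is *done* once its step, or both its steps, have been passed. The image of an auxiliary node has no step, and we declare it done just before its gap starts. The set $U$ of done nodes is always closed under taking descendants in the enlarged skeleton. Therefore
$$\delta(U):=\sum_{v\in U}\delta(v)$$
is the sum of the values of the topmost nodes of $U$. In particular, it is nonnegative.

Let $\mathbf A$ be the sum of the local effects, before change (c), of the auxiliary nodes passed so far, including those of $\Upsilon$. Let $\mathbf I$ be the sum of $\delta(v)$ over the done images of auxiliary nodes. The current value is at least
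$$\mathbf A+\mathbf Z+\delta(U)-\mathbf I . \tag{3}$$
Equality holds except between the two blocks of a leaf, where the value of one of its subtrees has already been added.

For the image $v$ of an auxiliary node, $\delta(v)$ is the local effect of that auxiliary node, plus the corresponding difference $\mathbf x_j-\mathbf b_j$ if there is a supply. Also, until $\Theta$ starts we have $\mathbf A\ge0$ on $J$, because $\Upsilon$ contributes at least $N$ and the light nodes at least $-N$. We check that (3) is nonnegative on $J$ in each stage.

*Up to the end of stage 1.* Here $\mathbf I=\mathbf 0$, and the other terms are nonnegative.

*During stage 2.* The nodes $v_i$ are topmost in $U$, so $\delta(U)\ge K$ on $J$. Every entry of $\mathbf I-\mathbf Z$ is at most $Wm\le K$.

*From the end of stage 2 until $\Theta$.* All images are done, so $\mathbf I-\mathbf Z$ is the sum of the local effects of all auxiliary nodes. Hence (3) equals $\delta(U)$ minus the local effects of the auxiliary nodes not yet passed. These nodes belong to $\Theta$ or are light. The root of $\sigma_1$ is done, so $\delta(U)\ge\mathbf c_1$. Thus (3) is at least $\mathbf c_1-\operatorname{effect}(\Theta)-N$ on $J$, which is nonnegative by (2).

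When $\Theta$ starts, the whole skeleton is done, and only the auxiliary nodes of $\Theta$ and $\beta$ have not been passed. The current value is exactly
$$\mathbf c_1-\operatorname{effect}(\Theta)+(\mathbf c_2-\mathbf b).$$
By (2) and $\mathbf b\le\mathbf c_2$, the path $\Theta$ is valid from this value. So $\sigma'$ is a run with the root colour of $\sigma_1$ and the value $\mathbf c_1+\mathbf c_2-\mathbf b$.

**Part 6: the Strahler number.** The fixed runs of the steps of $\sigma'$ are fillers, or subtrees of $\sigma_1$ and $\sigma_2$ that contain no node of Strahler number $T-1$. The fillers and the modified run $\Upsilon$ have Strahler number at most $s+m\le T-2$. By (S2), $\sigma'$ has Strahler number at most $T-1$. ∎

## 7 Conclusion

We have shown that the reachability set of a BVASS can be computed as a section of a plain VASS, together with a bound on the Strahler number of the runs that it requires. This makes the structure theorem of [3] effective, reproves the decidability theorem of [2], and transfers every algorithm for VASS sections to BVASS.

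The procedure terminates by induction on nested multiset orders, and we claim no complexity bound for it. The proof leaves open how large the Strahler bound and the equivalent VASS have to be.
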